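\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=155truemm,textheight=230truemm]{geometry}
\newtheoremstyle{smallcaps}{\bigskipamount}{\medskipamount}{\itshape}{}{\scshape}{.}{.6em}{}
\theoremstyle{smallcaps}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\Section}[2]{\par\bigskip\medskip{\large #1.\ \ \textsc{#2}}\par\nopagebreak}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zl}{\mathbb{Z}_l}
\newcommand{\ql}{\mathbb{Q}_l}
\newcommand{\lw}{\Lambda_\wedge}
\newcommand{\qw}{\mathcal{Q}_\wedge}
\newcommand{\ct}{\mathcal{T}'}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\clo}{^{\mathrm{c}}}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

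\begin{document}

\title{The logarithmic pseudomeasure: a formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Ritter and Weiss [8] that the
logarithmic pseudomeasure of a pro-$l$ extension is integral if the Galois
group has an abelian subgroup of index $l$. The proof expresses the
logarithmic pseudomeasure through two abelian pseudomeasures, and it needs
logarithms and congruences only in commutative rings.

Let $l$ be an odd prime, $k$ a totally real number field of finite degree,
and $k_\infty$ its cyclotomic $\zl$-extension, with group $\Gamma_k$. Let
$K$ be a totally real finite extension of $k_\infty$ which is Galois over
$k$ with pro-$l$ group $G$, and write $g\mapsto\bar g$ for $G\to\Gamma_k$.
As in [8], we suppose that $\mu(K/k)=0$, and we truncate $L$-functions at a
finite set $S$ of primes of $k$ that includes the infinite ones and those
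ramified in $K$. The following notation is essentially that of
[6, \S\S1,2].
\begin{itemize}
\item[] $\Gamma\simeq\zl$ is a central open subgroup of $G$. Inverting
$\zl[[\Gamma]]\setminus l\zl[[\Gamma]]$ in $\zl[[G]]$ and completing
$l$-adically gives the ring $\lw G$, which is independent of $\Gamma$ and
has total ring of fractions $\qw G=\lw G[\frac1l]$.

\item[] $\tau:R\to T(R)=R/[R,R]$ is the quotient of a ring $R$ by the
additive span of all $xy-yx$. One has $T(\lw G)\subset T(\qw G)$.

\item[] Characters have open kernel and values in an algebraic closure
$\ql\clo$, and $(\psi_l\chi)(g)=\chi(g^l)$. If $D$ is a matrix
representation with character $\chi$, then $g\mapsto\bar gD(g)$ extends to
a representation of $\qw G$ over
$\qw\clo\Gamma_k=\ql\clo\otimes_{\ql}\qw\Gamma_k$. We denote its trace by
$\tilde\chi$, so $\tilde\chi(g)=\chi(g)\bar g$. The map $\tilde\chi$ factors
through $T(\qw G)$, where it is the $\Tr(-)(\chi)$ of [6]. For linear
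$\chi$ it is a ring homomorphism, equal to $\Det(-)(\chi)$ on units. The
same notation is used for open subgroups of $G$ and for $G^\ab=G/[G,G]$.

\item[] $\Psi$ is the endomorphism of $\lw U$ induced by $g\mapsto g^l$,
for any of our groups $U$ that is abelian. It satisfies
$\Psi y\equiv y^l\bmod l\lw U$. On $\qw\clo\Gamma_k$ it is extended
$\ql\clo$-linearly.

\item[] $L=L_{K/k,S}$ is the Iwasawa $L$-function, a homomorphism from the
additive group of virtual characters of $G$ to $(\qw\clo\Gamma_k)^\times$.
The \emph{logarithmic pseudomeasure} $t=t_{K/k}\in T(\qw G)$ is defined by
\[
\tilde\chi(t)=\frac1l\log\frac{L(\chi)^l}{\Psi L(\psi_l\chi)}
\qquad\text{for all characters $\chi$ of $G$.}\tag{LP}
\]
\end{itemize}

\begin{theorem}
If $G$ has an abelian subgroup $G'$ of index $l$, then
$t_{K/k}\in T(\lw G)$.
\end{theorem}

The ``main conjecture'' of equivariant Iwasawa theory for such $K/k$
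follows from this as explained in the introduction of [8]; that deduction
is unchanged.

We start from the same two arithmetic facts as [8]. To state them, let
$A=G/G'=\langle a\rangle$ act on $\lw G'$ by conjugation, put
$\tr y=\sum_{i=0}^{l-1}y^{a^i}$ and $\ct=\tr(\lw G')$, and let
$\ver:\lw G^\ab\to\lw G'$ be the ring homomorphism induced by the transfer.
We abbreviate $\ind_{G'}^G$ to $\ind$.
\begin{itemize}
\item[(P)] \emph{There are units $\lambda\in\lw G^\ab$ and
$\lambda'\in\lw G'$ such that $\tilde\alpha(\lambda)=L(\alpha)$ and
$\tilde\chi(\lambda')=L(\ind\chi)$ for all linear characters $\alpha$ of
$G$ and $\chi$ of $G'$.}
\item[(C)] \emph{They satisfy $\lambda'\equiv\ver\lambda\bmod\ct$.}
\end{itemize}
In (P), $\lambda$ and $\lambda'$ are the abelian pseudomeasures of
Deligne--Ribet and Serre [1,\,10]. They are units because $\mu=0$
[5, Corollary to Theorem 9], and $L$ is compatible with inflation and
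induction by [4, Proposition 12] (see also the appendix of [9]). Statement
(C) is the \emph{torsion congruence} [7, Theorem and the discussion after
it]. The problem solved in [8] is to get from (P) and (C) to the theorem.

Our solution is to show that the ordinary restriction of $t$ to $G'$ equals
\[
\frac1l\log\frac{u^l\,\ver u}{\Psi u}\,,\qquad\text{where}\quad
u=\frac{\lambda'}{\ver\lambda}\,,
\]
and that this expression lies in $\ct$ for every unit $u\in1+\ct$. That
accounts for the coefficients of $t$ at the conjugacy classes inside $G'$.
The other coefficients can be read off in $G^\ab$.

The closest earlier work is [6] and [8]. The idea of examining $t$
coefficient by coefficient comes from [6, \S\S2,4], where it leads to the
theorem for groups of nilpotency class 2, granted (C). The quotient $u$
also occurs there, in the proof of Proposition 3.2. In [8], $\lambda$ is
lifted to a unit of the non-commutative ring $\lw G$, and the integral
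logarithm of the lift is corrected until it equals $t$. This requires a
modified restriction map Res, Wall's congruence for the norm of the lift,
results on the kernel and image of the Oliver--Taylor logarithm on
$K_1(\lw G)$, and a diagram of Tate cohomology groups. None of these is
used below. The proofs for general $G$ by Ritter--Weiss [9] and Kakde [3],
compared in [11], and Kakde's treatment [2] of special cases likewise rest
on the non-commutative logarithm. Two elementary formulae are borrowed, and
both are proved again here: (1.4) is [8, Lemma 6] and (1.5) is
[6, Lemma 4.1].

In \S1 we prove two lemmas about the quotient $u^l\ver u/\Psi u$, and in
\S2 we deduce the theorem.

\Section{1}{ver}

Choose $\Gamma$ inside $G'$ and put $O=\lw\Gamma$. Let $B$ be the ring of
$A$-fixed elements of $\lw G'$. Then $O\subset B$, and $\ct$ is an ideal of
$B$ containing $l=\tr1$. The transfer is given by
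\[
\ver g=\prod_{i=0}^{l-1}g^{a^i}\quad(g\in G')\,,\qquad
\ver g=g^l\quad(g\in G\setminus G')\,.
\]
In both cases $\ver g$ is fixed by $A$ and has image $\bar g^l$ in
$\Gamma_k$. In particular, ver maps $\lw G^\ab$ into $B$. We also apply it
to elements of $\lw G'$, by way of $\lw G'\to\lw G^\ab$. Comparing values
on group elements\footnote{This suffices, because each ring homomorphism
in question arises from its values on the group by continuous linear
extension, localization and completion. For the last formula in (1.1), use
$\ver(y^a)=\ver y$.} gives
\[
\ver=\Psi\ \text{ on }O\,,\qquad \ver(\ver y)=\Psi(\ver y)\,,\qquad
\ver(\tr y)=l\ver y\,,\tag{1.1}
\]
and, for a linear character $\chi$ of $G'$ and $\alpha=\chi\circ\ver$,
\[
\Psi\circ\widetilde{\chi^l}=\tilde\chi\circ\Psi\,,\qquad
\Psi\circ\tilde\alpha=\tilde\chi\circ\ver\,.\tag{1.2}
\]
The first formula in (1.2) holds for $G^\ab$ as well.

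\begin{lemma}
Every unit $u$ of $\lw G'$ with $u\in1+\ct$ satisfies
$\ \dfrac{u^l\,\ver u}{\Psi u}\in1+l\ct$.
\end{lemma}

\begin{proof}
Congruences are taken in $B$, modulo the ideal $l\ct$. We claim that
\[
\delta(s):=s^l+\ver s-\Psi s\equiv0\qquad\text{for all }s\in\ct.\tag{1.3}
\]
The binomial theorem gives $\delta(s_1+s_2)\equiv\delta(s_1)+\delta(s_2)$.
For $\beta\in O$ we have $\delta(\beta s)\equiv\Psi(\beta)\delta(s)$, since
$\ver\beta=\Psi\beta$, $\beta^l-\Psi\beta\in lO$ and $s^l\in\ct$. So we may
assume that $s=\tr g$ with $g\in G'$.

Let $A$ permute indeterminates $Z_0,\dots,Z_{l-1}$ cyclically. The only
monomial of degree $l$ fixed by $A$ is $Z_0\cdots Z_{l-1}$, and the
coefficients of $(\sum_iZ_i)^l$ are divisible by $l$ except at the $Z_i^l$.
Hence
\[
\Big(\sum_iZ_i\Big)^l=\sum_iZ_i^l+l!\,Z_0\cdots Z_{l-1}+l\tr F
\]
for a polynomial $F$ over $\Z$. Substitute $Z_i=g^{a^i}$. By Wilson's
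theorem $l^2$ divides $l!+l$, and $l^2B\subset l\ct$. We obtain
\[
(\tr g)^l\equiv\tr(g^l)-l\ver g\,.\tag{1.4}
\]
The right side is $\Psi s-\ver s$, which proves (1.3).

Now write $u=1+s$. As $\ver s\in lB$ by (1.1), we have $s^l\ver s\equiv0$,
and so
\[
u^l\ver u\equiv(1+s^l)(1+\ver s)\equiv1+s^l+\ver s\equiv1+\Psi s=\Psi u\,.
\]
It remains to divide by $\Psi u$, which is a unit of $B$.
\end{proof}

The calculation after (2.1) in [8] treats certain units with $\ver u=1$ in
a similar way. Keeping the factor $\ver u$ makes the congruence valid for
all units in $1+\ct$. The next lemma shows that the Adams operation
produces exactly this factor.

\begin{lemma}
Let $u=\lambda'/\ver\lambda$. For every linear character $\chi$ of $G'$,
\[
\frac{L(\ind\chi)^l}{\Psi L(\psi_l\ind\chi)}
=\tilde\chi\Big(\frac{u^l\,\ver u}{\Psi u}\Big)\,.
\]
\end{lemma}

\begin{proof}
With the linear character $\alpha=\chi\circ\ver$ of $G$ we have
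\[
\psi_l\ind\chi=\ind(\chi^l)+l\alpha-\ind(\alpha|_{G'})\,.\tag{1.5}
\]
Indeed, at $g\in G'$ the last two terms cancel, and both sides are
$\sum_i\chi(g^{a^i})^l$. At $g\notin G'$ the induced characters on the
right vanish, and both sides are $l\chi(g^l)$ because $g^l=\ver g$ is fixed
by $A$. From (1.5), (P) and (1.2) we get
\[
\Psi L(\psi_l\ind\chi)
=\Psi\bigg(\frac{\widetilde{\chi^l}(\lambda')\;\tilde\alpha(\lambda)^l}
{\tilde\alpha(\lambda')}\bigg)
=\tilde\chi\bigg(\frac{\Psi\lambda'\cdot(\ver\lambda)^l}{\ver\lambda'}\bigg).
\]
Since $L(\ind\chi)=\tilde\chi(\lambda')$, the left side of the asserted
equation is $\tilde\chi(u^l\ver\lambda'/\Psi\lambda')$. Finally,
$\ver\lambda'/\Psi\lambda'=\ver u/\Psi u$, because ver and $\Psi$ agree on
$\ver\lambda$ by (1.1).
\end{proof}

\Section{2}{Proof of the theorem}

Let $X\subset G$ be the full preimage of a set of coset representatives of
$\bar\Gamma$ in $\Gamma_k$. As $\Gamma\to\Gamma_k$ is injective, $X$ is a
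set of coset representatives of $\Gamma$ in $G$. It is a union of cosets of
$[G,G]$, hence of conjugacy classes. Thus $\lw G$, $\lw G'$ and $\lw G^\ab$
have the finite $O$-bases $X$, $X\cap G'$ and $X/[G,G]$, respectively.
Choose a set $Y$ of representatives of the conjugacy classes in $X$ and
write
\[
t=\sum_{x\in Y}t_x\,\tau(x)\qquad\text{with }t_x\in O[\tfrac1l]\,.
\]
We have to show that all $t_x$ lie in $O$. Consider the deflation and the
ordinary restriction of $t$,
\[
t^\ab=\sum_{x\in Y}t_x\cdot x[G,G]\in\qw G^\ab\,,\qquad
t'=\sum_{x\in Y\cap G'}t_x\tr x\in\qw G'\,.
\]
For linear characters $\alpha$ of $G$ and $\chi$ of $G'$ they satisfy
\[
\tilde\alpha(t^\ab)=\tilde\alpha(t)\,,\qquad
\tilde\chi(t')=\widetilde{\ind\chi}\,(t)\,.\tag{2.1}
\]
The second equation is the usual formula for an induced character, since
$\Gamma$ acts on the induced representation by the scalars $\chi(\gamma)$.

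\begin{proposition}
With $u=\lambda'/\ver\lambda$,
\[
t^\ab=\frac1l\log\frac{\lambda^l}{\Psi\lambda}\in\lw G^\ab
\qquad\text{and}\qquad
t'=\frac1l\log\frac{u^l\,\ver u}{\Psi u}\in\ct\,.
\]
\end{proposition}

\begin{proof}
We have $\lambda^l/\Psi\lambda\in1+l\lw G^\ab$. As $\ver\lambda$ is a unit
of $B$, (C) says that $u\in1+\ct$, and Lemma 1 gives
$u^l\ver u/\Psi u\in1+l\ct$. In the series
\[
\frac1l\log(1+ly)=y\sum_{n\ge1}\frac{(-l)^{n-1}}{n}\,y^{n-1}
\]
the coefficients lie in $\zl$ and tend to $0$. So its value is in
$\lw G^\ab$ for $y\in\lw G^\ab$, and in $yB\subset\ct$ for $y\in\ct$. The
two logarithms therefore exist and lie where claimed.

The ring homomorphisms $\tilde\alpha$ and $\tilde\chi$ are $l$-adically
continuous, so they commute with the series. By (2.1) and (LP), the two
sides of the first equation have the same image under every $\tilde\alpha$,
in view of (P) and (1.2). The two sides of the second have the same image
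under every $\tilde\chi$, in view of Lemma 2.

These homomorphisms separate elements. For let $U$ be $G^\ab$ or $G'$, and
let $y=\sum_xy_xx\in\qw U$ be written in the above basis. If
$\tilde\chi(y)=\sum_x\chi(x)\,\bar y_x\bar x$ vanishes for all linear
characters $\chi$ of the finite abelian group $U/\Gamma$, then the
orthogonality relations give $\bar y_x=0$ for all $x$, so $y=0$.
\end{proof}

We can now read off the coefficients $t_x$.
\begin{enumerate}
\item \emph{Classes inside $G'$.} The elements $\tr x$ with
$x\in Y\cap G'$ span $\ct$ over $O$. They are linearly independent over
$O[\frac1l]$, being non-zero and having disjoint supports in $X\cap G'$.
Hence $t'\in\ct$ implies $t_x\in O$ for all $x\in Y\cap G'$.

\item \emph{Classes outside $G'$.} Let $x\in Y\setminus G'$. Since $G'$ is
abelian, $h\mapsto x^{-1}h^{-1}xh=(h^x)^{-1}h$ is an endomorphism of $G'$,
and it commutes with conjugation by $x$. Its image is normal in
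$G=\langle x\rangle G'$ with abelian quotient, so it is all of $[G,G]$. The
conjugacy class of $x$ is therefore the whole coset $x[G,G]$, and no other
element of $Y$ lies in this coset. Thus $t_x$ is the coefficient of $t^\ab$
at the basis element $x[G,G]$, and $t^\ab\in\lw G^\ab$ implies $t_x\in O$.
\end{enumerate}
This proves the theorem.\qed

\bigskip
\textsc{References}

{\small For [6--9], statements are numbered as in the arXiv versions.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[{[1]}] Deligne, P.\ and Ribet, K., \emph{Values of abelian
$L$-functions at negative integers over totally real fields.} Invent.\
Math.\ \textbf{59} (1980), 227--286
\item[{[2]}] Kakde, M., \emph{Proof of the main conjecture of
noncommutative Iwasawa theory for totally real number fields in certain
cases.} arXiv:0802.2272
\item[{[3]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for
totally real fields.} Invent.\ Math.\ \textbf{193} (2013), 539--626
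\item[{[4]}] Ritter, J.\ and Weiss, A., \emph{Toward equivariant Iwasawa
theory, II.} Indag.\ Math.\ \textbf{15} (2004), 549--572
\item[{[5]}] Ritter, J.\ and Weiss, A., \emph{Toward equivariant Iwasawa
theory, III.} Math.\ Ann.\ \textbf{336} (2006), 27--49
\item[{[6]}] Ritter, J.\ and Weiss, A., \emph{Non-abelian pseudomeasures
and congruences between abelian Iwasawa $L$-functions.} Pure Appl.\ Math.\
Q.\ \textbf{4} (2008), 1085--1106; arXiv:0711.0581
\item[{[7]}] Ritter, J.\ and Weiss, A., \emph{Congruences between abelian
pseudomeasures.} Math.\ Res.\ Lett.\ \textbf{15} (2008), 715--725;
arXiv:0711.0589
\item[{[8]}] Ritter, J.\ and Weiss, A., \emph{Equivariant Iwasawa theory:
an example.} Doc.\ Math.\ \textbf{13} (2008), 117--129; arXiv:0711.0604
\item[{[9]}] Ritter, J.\ and Weiss, A., \emph{On the ``main conjecture'' of
equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ \textbf{24} (2011),
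1015--1050; arXiv:1004.2578
\item[{[10]}] Serre, J.-P., \emph{Sur le r\'esidu de la fonction z\^eta
$p$-adique d'un corps de nombres.} C.\ R.\ Acad.\ Sci.\ Paris, s\'erie A,
\textbf{287} (1978), 183--188
\item[{[11]}] Venjakob, O., \emph{On the work of Ritter and Weiss in
comparison with Kakde's approach.} arXiv:1110.6366
\end{enumerate}}

\end{document}
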